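\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vex}{V_{\mathrm{ex}}}

\title{Laws of large numbers and sharp conditions for linear growth in the $k$-parent spatial $\Lambda$-Fleming-Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-parent spatial $\Lambda$-Fleming-Viot process (SLFV), each event of a Poisson point process fills an ellipsoid if one of $k$ parents sampled in it is occupied, and empties it otherwise. For bounded events and a population started from a half-plane, Louvet and V\'eber proved a law of large numbers when $k=\infty$. For finite $k$, where the occupied region can recede, they obtained a one-sided bound.

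We prove the law of large numbers for every $k\in\{2,3,\dots,\infty\}$ and every dimension $d\ge2$, and we find exactly which distributions of events allow it. Growth is linear in all directions if and only if an explicit integral is finite. No assumption is made on the shapes of the ellipsoids, and the integral for finite $k$ differs from the one for $k=\infty$. We also characterise when the front has an almost sure scaling limit. For ellipsoids of bounded aspect ratio, we determine the speed up to constants that depend neither on $k$ nor on the distribution of events.
\end{abstract}

\noindent\textbf{\textit{Running headline:}} Linear growth in the $k$-parent SLFV

\tableofcontents

\section{Introduction}

This work concerns the speed at which a population invades empty space in the $k$-parent and $\infty$-parent SLFV. These models were introduced by Louvet \cite{L} within the framework of Barton, Etheridge and V\'eber \cite{BEV}, and their growth was first studied by Louvet and V\'eber \cite{LV}.

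We address three questions raised by \cite{LV}. Is there a law of large numbers when $k$ is finite? How large may the reproduction events be before growth stops being linear? And how far is the true speed from the one given by a first-moment calculation?

\subsection{The $k$-parent and $\infty$-parent SLFV}

Let $d\ge2$, and let $\mathcal E$ be the set of compact ellipsoids of $\RR^d$ that are centred at $0$ and have non-empty interior. For $E\in\mathcal E$, we write $|E|$ for its volume, $r_E$ for its longest semi-axis, and $h_E(u)=\max_{y\in E}u\cdot y$. The \emph{aspect ratio} of $E$ is $r_E$ divided by its shortest semi-axis. Throughout the paper, $\mu$ is a non-zero finite measure on $\mathcal E$ such that
\[
J:=\int|E|\,\mu(dE)<\infty .
\]
This says that a given point is covered by events at a finite rate. The setting of \cite{LV} is $d=2$ with $r_E$ bounded.

Fix $k\in\{2,3,\dots,\infty\}$ and a unit vector $u$. At time $0$, the occupied region is the half-space $H_u=\{y:u\cdot y<0\}$. Events $(t,z,E)$ occur according to a Poisson point process with intensity $dt\otimes dz\otimes\mu(dE)$. At each event, $k$ parents are sampled independently and uniformly in $z+E$.
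\begin{itemize}
\item If at least one parent is at an occupied location, all of $z+E$ becomes occupied. We then say that the event is \emph{filled}.
\item Otherwise, all of $z+E$ becomes empty.
\end{itemize}
The resulting occupied region $O_t$ is constructed in Section~\ref{sec:construction}. For $x>0$, we consider the first time at which $xu$ is occupied and the last time at which it is empty:
\[
\tau_x=\inf\{t\ge0:xu\in O_t\},\qquad \sigma_x=\sup\{t\ge0:xu\notin O_t\}.
\]

\subsection{Growth models with backtracking and with large events}

For bounded ellipses in the plane, Louvet and V\'eber \cite{LV} proved that when $k=\infty$, both $\EE[\tau_x]/x$ and, in probability, $\tau_x/x$ converge to a constant $\nu^{(\infty)}>0$. For finite $k$ they proved that $\PP(xu\notin O_t)\le(\nu^{(k)}+\eps)x/t$ for large $x$, with some $\nu^{(k)}\ge\nu^{(\infty)}$. They also bounded the speed from below by following a single ancestral line, the \emph{express chain}. Their simulations indicate that this bound is not sharp.

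Louvet and Roberts \cite{LR} then studied the case $k=\infty$ with bounded discs. They proved a shape theorem for compact initial sets, convergence in $L^1$ starting from a half-plane, and a bound of order $\sqrt x$ on the delay between the front and the bulk. Further simulations appear in \cite{IL}. To our knowledge, no law of large numbers has been published for finite $k$ or for unbounded events. For finite $k$, the closest classical result is the shape theorem of Bramson and Griffeath \cite{BG} for the biased voter model on $\ZZ^d$, whose interactions have finite range.

Unbounded events have been studied in models that can only grow. For Deijfen's model \cite{D}, Gou\'er\'e and Marchand \cite{GM} obtained a sufficient condition and a necessary condition for linear growth, through a comparison with greedy paths. Ganguly, Ginsburg and Nam \cite{GGN} showed that in planar last-passage percolation a finite second moment does not ensure linear growth, because the gains from many scales add up. Baslingker, Spivak and Vir\'ag \cite{BSV} found the sharp integral condition for last-passage percolation and greedy lattice animals, with two-sided bounds on the growth constant. The exponent $2/(d+1)$ below already appears in their condition. The idea of adding up detours over many scales is also due to these works, and our upper bound is close in spirit to the scale-by-scale exponential estimate of \cite{BSV}.

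These results do not apply to the $k$-parent SLFV. When $k$ is finite, adding an event can shrink the occupied region, and a large event can erase everything that the smaller ones have achieved. Moreover, an ellipsoid can be long and still have a small volume. Such an event easily touches the occupied region, but a given ancestral line rarely falls into it.

\subsection{Linear growth of the occupied region}

For a set $A$ of positive volume, let $\pi_k(A)=\min(1,|A|)$ if $k<\infty$, and let $\pi_\infty(A)=1$. Define
\[
\chi=\frac2{d+1},\qquad \mu_k(dE)=\pi_k(E)\,\mu(dE),\qquad
I_k=\int_0^\infty r\,\mu_k(r_E>r)^{\chi}\,dr .
\]
Thus $I_k$ is the same for all finite $k$, and $I_k\le I_\infty$. We shall also refer to the condition
\begin{equation}\label{M}
\int|E|\,r_E\,\mu(dE)<\infty, \tag{M}
\end{equation}
under which an ancestral line has integrable jumps. Our first result says that growth is linear in every direction if and only if $I_k<\infty$.

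\begin{thm}\label{thm:criterion}
Let $k\in\{2,3,\dots,\infty\}$.
\begin{itemize}
\item[(i)] If $I_k<\infty$, then for every $u$ there is $\nu^{(k)}(u)\in(0,\infty)$ such that
\[
\lim_{x\to\infty}\frac{\tau_x}{x}=\nu^{(k)}(u)\quad\text{in probability.}
\]
If $I_\infty<\infty$, the convergence for $k=\infty$ also holds in $L^1$, and $\nu^{(k)}(u)\downarrow\nu^{(\infty)}(u)$ as $k\to\infty$.
\item[(ii)] If $I_k=\infty$, there is a hyperplane through $0$ such that, for every $u$ outside it and every $\eps>0$,
\[
\liminf_{x\to\infty}\PP(\tau_x\le\eps x)\ge\tfrac12 .
\]
If $k=\infty$ or if \eqref{M} holds, this probability tends to $1$. If the aspect ratios are bounded, no direction needs to be excluded.
\end{itemize}
\end{thm}

Our second result describes the whole front, almost surely.

\begin{definition}
The process has a \emph{sharp front of speed $v\in(0,\infty)$ in direction $u$} if, for all $A,\delta>0$, the following holds almost surely for all large $R$. For all $t\in[0,R]$ and $|y|\le AR$,
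\[
u\cdot y\le vt-\delta R\ \Longrightarrow\ y\in O_t,\qquad\quad
u\cdot y\ge vt+\delta R\ \Longrightarrow\ y\notin O_t .
\]
\end{definition}

\begin{thm}\label{thm:front}
Let $k\in\{2,3,\dots,\infty\}$. The process has a sharp front in every direction if and only if
\begin{equation}\label{eq:ascond}
I_k<\infty\qquad\text{and}\qquad\int r_E^{d+1}\,\mu(dE)<\infty .
\end{equation}
In this case the speed is $1/\nu^{(k)}(u)$, and
\[
\lim_{x\to\infty}\frac{\tau_x}x=\lim_{x\to\infty}\frac{\sigma_x}x=\nu^{(k)}(u)\quad\text{a.s.}
\]
\end{thm}

Condition \eqref{eq:ascond} holds for every $k$ as soon as $I_\infty<\infty$, and in particular in the setting of \cite{LV}. Our last result gives the order of the speed.

\begin{thm}\label{thm:speed}
Suppose that $I_\infty<\infty$ and that all aspect ratios are at most $\kappa$. There are constants $c=c(d,\kappa)>0$ and $C=C(d)<\infty$ such that, for all $k\in\{2,3,\dots,\infty\}$ and all $u$,
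\[
c\,I_\infty^{(d+1)/2}\le\frac1{\nu^{(k)}(u)}\le C\,I_\infty^{(d+1)/2}.
\]
\end{thm}

For ellipsoids of bounded aspect ratio, two parents therefore give the same speed as infinitely many, up to a constant factor.

\begin{rem}\label{rem:examples}
\normalfont Consider discs in the plane. If $\mu(r_E>r)\sim r^{-3}(\log r)^{-\beta}$, growth is linear exactly when $\beta>3/2$, whereas the express chain has finite speed as soon as $\beta>1$. If $\mu$ gives mass $8^{-j}/n$ to the radius $2^j$ for $1\le j\le n$, the express chain has speed of order $1$, and the true speed is of order $\sqrt n$. The gap observed in \cite{LV} can thus be arbitrarily large.

For thin ellipses the answer depends on $k$. There are measures for which growth is linear for every finite $k$ and superlinear for $k=\infty$. There are also measures for which the hyperplane in Theorem~\ref{thm:criterion}(ii) does contain directions of linear growth. Both examples are given in Appendix~\ref{app}.
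\end{rem}

Two points are left open. We have no criterion for the directions inside the exceptional hyperplane, which in the plane consists of one pair $\pm u$. We also do not know whether $1/2$ can always be replaced by $1$ in Theorem~\ref{thm:criterion}(ii).

The paper is organised as follows. Section~\ref{sec:lineages} constructs the process and shows how to steer an ancestral line towards a target. Section~\ref{sec:dual} defines the speed through the ancestral process. We bound this speed from below in Section~\ref{sec:lower} and from above in Section~\ref{sec:upper}. Section~\ref{sec:forward} returns to the occupied region and completes the proofs of the three theorems.

\section{Ancestral lineages}\label{sec:lineages}

We write $B(y,r)$ for the closed ball and $\|\cdot\|_2$ for the $L^2(\PP)$ norm. The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they may depend on $d,k,\mu$ and on the parameters already fixed.

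\subsection{Construction and duality}\label{sec:construction}

Let $\Pi$ be a Poisson point process of \emph{events} $\ev=(t,z,E,(\xi_l)_{l\ge1})$. Here $(t,z,E)\in\RR\times\RR^d\times\mathcal E$ has intensity $dt\otimes dz\otimes\mu(dE)$, and given $E$ the $\xi_l$ are independent and uniform on $E$. The event \emph{covers} $z+E$. Its \emph{parents} are the points $z+\xi_l$ with $l\le k$ (all of them if $k=\infty$).

A \emph{lineage} is a path that stays put until it is covered by an event, then jumps to one of the parents of this event, and so on, with finitely many jumps in bounded time. We declare that $y\in O_t$ if some lineage, run backwards from $y$ through the events with times in $(0,t]$, ends in $H_u$. This is the construction of \cite[Section~2.3]{LV}, and $O_t$ is non-decreasing in $k$. In \cite{LV}, occupancy is defined by a Lebesgue density. For bounded events the two definitions give the same $\tau_x$ almost surely, because only finitely many events come near $xu$ in bounded time and none has $xu$ on its boundary.

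The law of $\Pi$ is invariant under time reversal, so until Section~\ref{sec:forward} we run lineages forwards. Let $\Xi_t$ be the set of positions at time $t$ of the lineages started from $0$ at time $0$, and let
\[
M_t=\sup_{y\in\Xi_t}u\cdot y .
\]
Since ellipsoids are symmetric, we have the duality relation
\begin{equation}\label{eq:duality}
\PP(y\in O_t)=\PP(M_t>u\cdot y).
\end{equation}

We use the following elementary facts repeatedly.

\emph{Restarting.} Let $X\in\Xi_s$ be a function of the events in $(0,s]$ and of independent auxiliary randomness. Then $\Xi_{s+t}\supset X+\Xi'_t$, where $\Xi'$ is an independent copy of $\Xi$. Lineages can therefore be concatenated.

\emph{Events seen from a lineage.} If a lineage chooses its parents without looking at later events, it meets events at rate $J$. Their shapes are i.i.d.\ with law $|E|\mu(dE)/J$, and the lineage is uniformly placed in each ellipsoid, independently of the parents. In particular, the \emph{neutral lineage} $(N_t)$, which always takes the first parent, is a symmetric compound Poisson process.

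\emph{Counting lineages.} Call the \emph{length} of a lineage the sum of the diameters $2r_E$ of its events. If $k<\infty$, summing over the labels of the parents gives, for $F\ge0$,
\begin{equation}\label{eq:manytoone}
\EE\sum_{\text{lineages on }[0,t]}F(\text{length})=e^{(k-1)Jt}\,\EE F(S_t),
\end{equation}
where $S$ is a compound Poisson process that jumps by $2r_E$ at rate $k|E|\mu(dE)$.

\emph{The Mecke formula} \cite[Theorem~4.4]{LP}. The expected sum of a non-negative functional over $n$-tuples of distinct events is obtained by adding $n$ events to $\Pi$, taking the expectation, and integrating against the intensity.

Finally, we record that
\begin{equation}\label{eq:dyadic}
I_k\asymp\sum_{j\in\ZZ}\Big(2^{j(d+1)}\mu_k(2^{j-1}<r_E\le2^j)\Big)^{\chi},
\end{equation}
with constants depending only on $d$. This follows from the monotonicity and subadditivity of $s\mapsto s^\chi$. Since $\chi<1$, it shows that $I_k<\infty$ implies $\int r_E^{d+1}\,d\mu_k<\infty$. As $|E|\le C\pi_k(E)(1+r_E)^d$, it also shows that $I_k<\infty$ implies \eqref{M}.

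\subsection{Steering a lineage}

Large events displace every lineage that they cover. The next definition keeps this noise apart from the error of a strategy.

\begin{definition}\label{def:steer}
A \emph{pair of duration $t$} is a pair $(X,N')$ of functions of the events in $(0,t]$ and of independent auxiliary randomness, such that $X\in\Xi_t$ and $N'$ has the law of $N_t$. A closed ball $W\subset\RR^d$ is \emph{$(\theta,D)$-steerable} if, for all $a\in W$ and $t\ge0$, there is a pair of duration $t$ with
\[
\|X-N'-ta\|_2\le\theta+\sqrt{Dt}.
\]
\end{definition}

Concatenating pairs by restarting, or mixing pairs of the same duration at random, again gives a pair. Let
\[
\Gamma(\rho)=\int|E|\min(r_E,\rho)^2\,\mu(dE).
\]
For $\beta\le1$ we have $\PP(|N_t|>\beta\rho)\le4t\,\Gamma(\rho)/(\beta\rho)^2$. To see this, bound the probability of meeting an event with $r_E>\rho$, and apply Chebyshev's inequality to the other jumps. Hence, if $W$ is $(\theta,D)$-steerable, $x\in tW$ and $\beta\le1$,
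\begin{equation}\label{eq:aim}
\PP\big(\Xi_t\cap B(x,\beta\rho)=\emptyset\big)\le\frac{16\,\big(\theta^2+Dt+\Gamma(\rho)t\big)}{(\beta\rho)^2}.
\end{equation}
Under \eqref{M}, dominated convergence gives
\begin{equation}\label{eq:Gammasum}
\sum_{i\ge0}\frac{\Gamma(2^i\ell)}{2^i\ell}<\infty,\quad\text{and this sum tends to $0$ as $\ell\to\infty$.}
\end{equation}

The first steerable balls come from the express chain of \cite{LV}.

\begin{lem}\label{lem:express}
There is $c_d>0$ such that, with
\[
\Vex(\rho)=c_d\min_{|n|=1}\int_{r_E\le\rho}|E|\,h_E(n)\,\mu(dE),
\]
the ball $B(0,\Vex(\rho))$ is $(0,4\Gamma(\rho))$-steerable.
\end{lem}

\begin{proof}
Fix a unit vector $n$. At events with $r_E\le\rho$, take the second parent if $n\cdot\xi_2>n\cdot\xi_1$. In all other cases take the first. Each jump is a neutral jump plus a correction $\Delta$ with $|\Delta|\le2r_E\one_{\{r_E\le\rho\}}$. By affine invariance, $\EE[n\cdot\Delta\mid E]=2c_d\,h_E(n)$ for $r_E\le\rho$, for a constant $c_d>0$.

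The corrections therefore have a drift $a(n)$ with $n\cdot a(n)\ge2\Vex(\rho)$, so the convex hull of the $a(n)$ contains $B(0,\Vex(\rho))$. Drawing $n$ independently at each event, we can give the corrections any drift in this ball. Their sum has variance at most $4\Gamma(\rho)t$. Take for $N'$ the sum of the neutral jumps.
\end{proof}

From now on we fix $\rho_*$ with $\mu(r_E\le\rho_*)>0$, so that $V_0:=\Vex(\rho_*)>0$.

\subsection{Hitting a prescribed set}

The weight $\pi_k$ comes from the next two lemmas.

\begin{lem}\label{lem:second}
If $k<\infty$, then $\EE\big[\#(\Xi_t\cap A\setminus\{0\})^2\big]\le C(|A|+|A|^2)$ for all $t$ and all Borel sets $A$.
\end{lem}

\begin{proof}
Each point counted is a parent of an event at some time $s\le t$, and is not covered during $(s,t]$. Parents are created at rate $k\mu(\mathcal E)$ per unit volume. One of them stays uncovered with probability $e^{-J(t-s)}$. Two of them, from distinct events at times $s$ and $s'$, both do so with probability at most $e^{-J(t-s)/2}e^{-J(t-s')/2}$. By the Mecke formula, the second moment is at most $k^2\mu(\mathcal E)|A|/J+(2k\mu(\mathcal E)|A|/J)^2$.
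\end{proof}

\begin{lem}\label{lem:catch}
Assume \eqref{M}. There is $c_1>0$ such that, for all $t\ge1/c_1$ and all Borel sets $A\subset B(0,c_1t)$ of positive volume,
\[
\PP(\Xi_t\cap A\ne\emptyset)\ge c_1\pi_k(A).
\]
\end{lem}

\begin{proof}
Choose $\eps_0>0$ such that the set $\mathcal E_0$ of ellipsoids with $B(0,2\eps_0)\subset E\subset B(0,\rho_*)$ has positive measure. Suppose first that $A\subset B(y,\eps_0)$ with $|y|\le V_0(t-1)/2$. Let $\ell_0\ge\rho_*$ be a large constant. For large $t$, write $t-1=2^n\ell$ with $n\ge1$ and $\ell\in[\ell_0,2\ell_0)$.

We approach $y$ in stages of durations $2^{n-1}\ell,\dots,2\ell,\ell$. Suppose that a stage of duration $s$ starts within distance $V_0s$ of $y$. By Lemma~\ref{lem:express} and \eqref{eq:aim} with $\rho=s$, some lineage ends this stage within distance $V_0s/2$ of $y$, except with probability $C\Gamma(s)/s$. By \eqref{eq:Gammasum}, if $\ell_0$ is large, all stages succeed with probability at least $1/2$. We are then within distance $V_0\ell_0$ of $y$ at time $t-1-\ell$.

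Next follow the neutral lineage for time $\ell$. Its jump density is bounded below near $0$, so it is in $B(y,\eps_0)$ at time $t-1$ with probability at least $c$. With probability at least $c$, the next event to cover it occurs before time $t$, has its shape in $\mathcal E_0$, and has its centre in $B(y,\eps_0)$. This event covers $A$. It has a parent in $A$ with probability at least $c|A|$, and with probability $1$ if $k=\infty$. That parent stays uncovered until time $t$ with probability at least $e^{-J}$. This proves the bound for such sets $A$, which is enough when $k=\infty$.

If $k<\infty$, we may assume that $|A|\le1$ and $0\notin A$. Cutting $A$ into pieces of diameter at most $\eps_0$ gives $\EE\#(\Xi_t\cap A)\ge c|A|$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:second} complete the proof.
\end{proof}

\section{The speed of growth: a \textit{backwards in time} viewpoint}\label{sec:dual}

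In this section we assume \eqref{M}. Since $M_t\ge u\cdot N_t$ and $N_t$ is integrable, we can define
\[
v=v^{(k)}(u)=\sup_{t>0}\frac{\EE M_t}{t}.
\]
The constant of Theorem~\ref{thm:criterion} will be $\nu^{(k)}(u)=1/v^{(k)}(u)$. By symmetry, $v^{(k)}(-u)=v^{(k)}(u)$. Definition~\ref{def:steer} gives
\begin{equation}\label{eq:vsteer}
v^{(k)}(u)\ge u\cdot a\qquad\text{for every $a$ in a steerable ball.}
\end{equation}
In particular $v\ge V_0>0$. We write $M^\rho_t$ for the analogue of $M_t$ when the events with $r_E>\rho$ are deleted.

\begin{prop}\label{prop:dual}
The following hold.
\begin{itemize}
\item[(i)] $v^{(k)}(u)\uparrow v^{(\infty)}(u)$ as $k\to\infty$.
\item[(ii)] $\liminf_{\rho\to\infty}\EE M^\rho_T\ge\EE M_T$ for every $T$.
\item[(iii)] $M_t/t\to v$ in probability, whether $v$ is finite or not.
\item[(iv)] If $v<\infty$, then for every $\delta>0$,
\[
\sum_{i\ge1}\ \sup_{2^i\le t\le2^{i+1}}\PP\big(M_t>(v+\delta)t\big)<\infty .
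\]
\end{itemize}
\end{prop}

\begin{proof}
A lineage on $[0,T]$ uses finitely many events. It is therefore a lineage for all large finite $k$, and it remains one after truncation at any large $\rho$. Monotone convergence gives (i). Fatou's lemma gives (ii), since the $M_T^\rho$ are bounded below by the uniformly integrable family of truncated neutral lineages.

For (iii), let $v'<v$. By (i), there are $T$ and a finite $k'\le k$ such that $\EE M_T>v'T$ in the $k'$-parent model. Concatenate the lineages of that model that advance most over successive intervals of length $T$, and finish with a neutral lineage. The law of large numbers gives $\EE(v't-M_t)_+=o(t)$. This settles the case $v=\infty$. If $v<\infty$, we combine it with $\EE M_t\le vt$.

For (iv), choose $X_m\in\Xi_m$ with $u\cdot X_m>M_m-1$ for each integer $m$. Let $M_{m,n}$ be the supremum of the advances in direction $u$, during $(m,n]$, of the lineages started from $X_m$ at time $m$. The variables $Y_{m,n}=1-M_{m,n}$ have the following properties:
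\begin{itemize}
\item $Y_{0,n}\le Y_{0,m}+Y_{m,n}$;
\item the law of $(Y_{m,m+l})_{l\ge1}$ does not depend on $m$;
\item for each $l$, the sequence $(Y_{nl,(n+1)l})_n$ is i.i.d.;
\item $Y_{0,n}$ is integrable, with $\EE Y_{0,n}\ge-vn$.
\end{itemize}
Under these conditions, Liggett's theorem \cite[Theorem~1.10]{Lig} states that $Y_{0,n}/n$ converges almost surely. By (iii), $M_n/n\to v$ almost surely.

Suppose that the series in (iv) diverges. Restarting with a neutral lineage shows that $\PP(M_{\lceil t\rceil}>y-1)\ge\frac12\PP(M_t>y)$. So there are integers $t_i\in[2^i,2^{i+1}]$ with $\sum_i\PP(M_{t_i}>(v+\delta/2)t_i)=\infty$. Let $T_i=t_1+\dots+t_i$, so that $T_i\le4t_i$. The variables $M_{T_{i-1},T_i}$ are independent. By the second Borel--Cantelli lemma, $M_{T_i}-M_{T_{i-1}}\ge(v+\delta/2)t_i-1$ infinitely often. This contradicts the almost sure convergence.
\end{proof}

\section{Lower bound on the speed of growth}\label{sec:lower}

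We assume \eqref{M} throughout this section and prove the following two results.

\begin{prop}\label{prop:infinite}
If $I_k=\infty$, there is a unit vector $u_*$ such that $v^{(k)}(u)=\infty$ whenever $u\cdot u_*\ne0$.
\end{prop}

\begin{prop}\label{prop:lower}
If all aspect ratios are at most $\kappa$, then $v^{(k)}(u)\ge c(d,\kappa)\,I_\infty^{(d+1)/2}$ for all $k$ and $u$, whether $I_\infty$ is finite or not.
\end{prop}

The proofs are at the end of the section. Both enlarge a steerable ball one scale at a time, by making detours through large events. We never delete events, since the process is not monotone in $\Pi$. Every strategy is a lineage of the full process, and a detour is taken only when it is known to succeed.

\subsection{The gain from one scale}

Fix $\alpha\in(0,1/2]$. We treat two settings at once.
\begin{itemize}
\item[(a)] All aspect ratios are at most $\kappa$. We put $\tilde\mu=\mu$, and constants depend only on $d,\alpha,\kappa$.
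\item[(b)] The measure $\mu$ is arbitrary, and the ball $W$ below lies in a given ball $B(0,V^*)$. We put $\tilde\mu=\mu_k$, and constants depend on $d,\alpha,k,\mu,V^*$.
\end{itemize}

\begin{prop}\label{prop:gain}
There is a constant $Q\ge1$ with the following property. Let $W=B(w,V)$ be $(\theta,D)$-steerable. Let $\rho,\delta,m>0$, and let $U$ be a set of unit vectors such that
\[
\tilde\mu\big(r_E\le\rho,\ h_E(n)\ge\alpha\rho\big)\ge m\qquad\text{for all }n\in U .
\]
Assume that $\rho\ge Q$ in setting (b), and that
\begin{equation}\label{eq:gaincond}
Q\delta\le V,\qquad Q\theta\le\rho,\qquad Q\big(D+\Gamma(\rho)\big)\le\rho\delta,\qquad
Q\delta^{\frac{d+1}2}\le m\rho^{d+1}V^{\frac{d-1}2}.
\end{equation}
Then every closed ball $W'$ such that
\begin{equation}\label{eq:Wprime}
W'+B(0,\alpha\delta/2)\subset W\cup\{w+sn:\ n\in U,\ V<s\le V+\delta\}
\end{equation}
is $(\rho,Q\rho\delta)$-steerable.
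\end{prop}

We choose constants $\beta,q,\ell,Q$ in this order. Fix $\beta\le\alpha^2/128$ such that $\beta\le\alpha/\kappa$ in setting (a) and $\beta\le c_1\alpha/(32V^*)$ in setting (b). For $\ell\in(0,1]$, let $L=\ell\rho/\delta$. By \eqref{eq:aim} and \eqref{eq:gaincond},
\begin{equation}\label{eq:aim2}
\PP\big(\Xi_t\cap B(x,\beta\rho)=\emptyset\big)\le\frac{32}{Q\beta^2}\qquad\text{for }t\le L,\ x\in tW .
\end{equation}

\begin{lem}\label{lem:shortcut}
There is $q\in(0,1]$ such that the following holds for every $\ell\in(0,1]$, provided that $Q$ is large enough. For $n\in U$ and $b=w+Vn$,
\[
\PP\Big(\Xi_L\cap B\big(Lb+\tfrac{\alpha\rho}8\,n,\ \beta\rho\big)\ne\emptyset\Big)\ge q .
\]
\end{lem}

\begin{proof}
The constants in this proof do not depend on $\ell$ or $Q$. Expanding $|tVn+y|^2$ shows that
\begin{equation}\label{eq:curv}
t\ge\frac L4,\quad y\cdot n\le-\frac{\alpha\rho}{16},\quad|y|^2\le\frac{\alpha\rho VL}{32}\qquad\Longrightarrow\qquad tb+y\in tW .
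\end{equation}
Let $\lambda=\frac1{12}\sqrt{\alpha\rho VL}$. Since $VL\ge\ell Q\rho$, we have $\lambda\ge2\rho$ for large $Q$. Let $\Lambda$ be the set of points $(s,sb+y)$ such that
\[
s\in[L/3,2L/3],\qquad-\alpha\rho/4\le y\cdot n\le-\alpha\rho/8,\qquad|y-(y\cdot n)n|\le\lambda ,
\]
and let $\Lambda_s$ be its section at time $s$. Let $\mathcal E_n=\{E:r_E\le\rho,\ h_E(n)\ge\alpha\rho\}$ and $m'=\tilde\mu(\mathcal E_n)\ge m$. By the last inequality in \eqref{eq:gaincond}, for large $Q$,
\[
m'|\Lambda|\ge c\,m\rho L(\rho VL)^{\frac{d-1}2}\ge c\,\ell^{\frac{d+1}2}Q\ge1 .
\]
Let $S'$ count the events with $(s,z)\in\Lambda$ and $E\in\mathcal E_n$ that cover a point of $\Xi_{s-}$. Let $S\le S'$ count those among them from whose first parent some lineage reaches the target ball at time $L$. It is enough to bound $\PP(S\ge1)$ from below. We take $Q$ so large that the bound in \eqref{eq:aim2} is at most $1/2$.

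\emph{First moment.} Fix $(s,z)\in\Lambda$, with $z=sb+y$, and $E\in\mathcal E_n$. In setting (a), $z\in sW$ by \eqref{eq:curv}, and $B(z,\beta\rho)\subset z+E$. So $\Xi_s$ meets $z+E$ with probability at least $1/2$.

In setting (b), let $T=2\beta\rho/c_1$. Then $T|b|\le\alpha\rho/16$, and $1/c_1\le T\le L/12$ for large $Q$. Applying \eqref{eq:curv} to $y+Tb$ gives $z\in(s-T)W$. So $\Xi_{s-T}$ meets $B(z,\beta\rho)$ with probability at least $1/2$. Restart from such a point, and apply Lemma~\ref{lem:catch} to the set $z+\beta E$. We find that $\Xi_s$ meets $z+E$ with probability at least $c\,\pi_k(E)$.

In both settings, $n\cdot\xi_1\ge\alpha\rho/2$ with probability at least $c$. In that case, the displacement from $z+\xi_1$ to the centre of the target ball is $(L-s)b+y'$, where
\[
y'=\tfrac{\alpha\rho}8n-y-\xi_1,\qquad y'\cdot n\le-\tfrac{\alpha\rho}8,\qquad|y'|\le2\lambda .
\]
By \eqref{eq:curv} and \eqref{eq:aim2}, the target ball is then reached with probability at least $1/2$. The two legs use disjoint time intervals, so the Mecke formula gives $\EE S\ge c\,m'|\Lambda|$.

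\emph{Second moment.} The compensator of the count $S'$ is
\[
G=\int_{L/3}^{2L/3}ds\int_{\mathcal E_n}\mu(dE)\,\big|\Lambda_s\cap(\Xi_s+E)\big| .
\]
The integrand is at most $|\Lambda_s|$. In setting (b) with $k<\infty$, it is also at most $|E|\,\#\big(\Xi_s\cap(\Lambda_s+B(0,\rho))\big)$. Here $\Lambda_s$ is a cylinder of height $\alpha\rho/8$ and radius at least $2\rho$, and $\rho\ge1$. By Lemma~\ref{lem:second}, this second bound has $L^2$ norm at most $C|E||\Lambda_s|$. In all cases, therefore, $\|G\|_2\le Cm'|\Lambda|$. Since $\EE(S'-G)^2=\EE G$, we obtain
\[
\EE S^2\le2\,\EE G+2\,\EE G^2\le C(m'|\Lambda|)^2 .
\]
The Cauchy--Schwarz inequality gives $\PP(S\ge1)\ge q$ for a constant $q>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Let $\ell=\alpha q/16$. Take $Q\ge1/\ell$ so large that Lemma~\ref{lem:shortcut} applies, that the bound in \eqref{eq:aim2} is at most $q/2$, and that
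\[
\theta+\sqrt{DL}\le\rho\big(1/Q+\sqrt{\ell/Q}\big)\le\alpha\ell\rho/8=\alpha\delta L/8 .
\]
Fix $a\in W'$ and a unit vector $n'$, and let $a'=a+\frac{\alpha\delta}2n'$. We claim that there is a pair of duration $L$ with
\begin{equation}\label{eq:block}
|\EE(X-N')-La'|\le\alpha\delta L/4,\qquad\|X-N'-La\|_2\le\rho .
\end{equation}
If $a'\in W$, use the pair given by the steerability of $W$.

Otherwise, \eqref{eq:Wprime} gives $a'=b+sn$ with $n\in U$, $b=w+Vn$ and $0<s\le\delta$. Let $(X_0,N')$ be the pair of duration $L$ for the velocity $b$. With probability at least $q/2$, the event in Lemma~\ref{lem:shortcut} occurs and $|X_0-Lb|\le\beta\rho$. Indeed, the proof of \eqref{eq:aim2} bounds the probability that the latter fails. Using auxiliary randomness, choose a sub-event $F$ of this event with
\[
\PP(F)=\frac{8sL}{\alpha\rho}\le\frac{8\ell}\alpha=\frac q2 .
\]
On $F$, let $X$ be a point of $\Xi_L$ in the target ball of the lemma. Off $F$, let $X=X_0$. Then
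\[
\big|X-X_0-\tfrac{\alpha\rho}8n\one_F\big|\le2\beta\rho\one_F .
\]
The term $\frac{\alpha\rho}8n\one_F$ has mean $sLn$. The right-hand side has mean at most $16\beta\ell\rho/\alpha\le\alpha\delta L/8$. This gives the first bound in \eqref{eq:block}. The second holds because $\theta+\sqrt{DL}+2\delta L+\alpha\rho/8+2\beta\rho\le\rho$.

By \eqref{eq:block}, for each $n'$ we have a pair with $n'\cdot\EE(X-N'-La)>0$. By the separation theorem, $0$ is a finite convex combination of these means. Mixing the corresponding pairs gives a pair of duration $L$ for which $X-N'-La$ is centred and has $L^2$ norm at most $\rho$.

Given $t$, concatenate $\lfloor t/L\rfloor$ independent copies of this pair. For the remaining time, use a velocity in $W$ within distance $\delta$ of $a$. This last piece adds an error of at most $\theta+\sqrt{DL}+\delta L\le\rho$ in $L^2$. The total error is at most $\rho+\rho\sqrt{t/L}$, and $\rho^2/L=\rho\delta/\ell\le Q\rho\delta$.
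\end{proof}

\subsection{Adding up the scales}

Let $(p_j)_{j\in\ZZ}$ be a bounded non-negative sequence. We call $j$ \emph{regular} if $p_j>0$ and $p_i\le2^{|i-j|/2}p_j$ for all $i$. If $j$ is regular and $i<j$, then
\begin{equation}\label{eq:regular}
2^ip_i^\chi\le2^{-(j-i)/2}\,2^jp_j^\chi .
\end{equation}

\begin{lem}\label{lem:regular}
We have $\sum_jp_j^\chi\le C(d)\sum_{j\text{ regular}}p_j^\chi$.
\end{lem}

\begin{proof}
If $p_i>0$, the supremum of $2^{-|i-j|/2}p_j$ over $j$ is attained. By the triangle inequality, a maximiser $j$ is regular, and it satisfies $p_i\le2^{-|i-j|/2}p_j$. Raise this to the power $\chi$ and sum over $i$.
\end{proof}

In both proofs below, we apply Proposition~\ref{prop:gain} with $\rho=2^j$, along increasing regular indices $j$ in one residue class modulo $n_0$, where $2^{n_0/2}\ge2Q^2$. The second and third conditions in \eqref{eq:gaincond} then hold as soon as
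\begin{equation}\label{eq:noise}
5Q\,\Gamma(\rho)\le\rho\delta .
\end{equation}
This is immediate if $W$ comes from Lemma~\ref{lem:express} with a cut-off at most $\rho$. If $W$ comes from the previous step, with parameters $\rho'$ and $\delta'$, then $\theta=\rho'\le\rho/Q$. In both proofs $\delta/p_j^\chi$ is non-decreasing along the steps, so \eqref{eq:regular} gives $D=Q\rho'\delta'\le\rho\delta/(2Q)$.

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
Choose measurably a unit vector $n_E$ along a longest axis of each $E$. For a Borel subset $G$ of the unit sphere, consider the series in \eqref{eq:dyadic}, restricted to $j\ge1$ and to the ellipsoids with $n_E\in G$. It is subadditive in $G$, and it is infinite for the whole sphere. By compactness, there is $u_*$ such that it is infinite for every neighbourhood of $u_*$.

Fix $\alpha\in(0,1/4)$. Let $p_j=0$ for $j\le0$, and for $j\ge1$ let
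\[
p_j=\min\Big(1,\ 2^{j(d+1)}\mu_k\big(2^{j-1}<r_E\le2^j,\ |n_E-u_*|\le\alpha\big)\Big).
\]
Then $\sum_jp_j^\chi=\infty$. Let $U=\{n:|n|=1,\ n\cdot u_*\ge3\alpha\}$. For $n\in U$, the ellipsoids counted in $p_j$ satisfy $h_E(n)\ge\alpha2^j$.

We use setting (b) with $V^*=V_0(1+1/(8\alpha))$ and $m=2^{-j(d+1)}p_j$. Put $\delta_j=c\,p_j^\chi$, with $c$ so small that the first and last conditions in \eqref{eq:gaincond} hold whenever $V\ge V_0/2$. Keep the regular indices $j$ such that $2^j\ge\max(Q,\rho_*)$ and \eqref{eq:noise} holds. By Lemma~\ref{lem:regular} and \eqref{eq:Gammasum}, the sum of $\delta_j$ over these indices is infinite. It remains infinite over one residue class.

Start from the ball $B(0,V_0)$. At each index in this class, replace $B(w,V)$ by
\[
W'=B\big(w+\tfrac{\delta_j}2u_*,\ V-2\alpha\delta_j\big).
\]
A point $w+sn$ of $W'+B(0,\alpha\delta_j/2)$, with $|n|=1$, satisfies $s\le V+\frac{\delta_j}2(n\cdot u_*-3\alpha)$. So \eqref{eq:Wprime} holds, and $W'$ is steerable.

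Stop as soon as the radius falls below $V_0/2$. Until then the balls lie in $B(0,V^*)$, and at that moment the centre has moved by at least $V_0/(8\alpha)$ in the direction $u_*$. By \eqref{eq:vsteer} and symmetry, $v^{(k)}(u)\ge V_0|u\cdot u_*|/(8\alpha)$. Now let $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
All constants here depend only on $d$ and $\kappa$. Let $p_j=2^{j(d+1)}\mu(2^{j-1}<r_E\le2^j)$, which is summable by \eqref{M}. We have
\begin{equation}\label{eq:twobounds}
\Vex(2^j)\ge c\sum_{i\le j}p_i,\qquad2^{-j}\Gamma(2^j)\le C\sum_i2^{-|i-j|}p_i .
\end{equation}
For regular $j$, the last sum is at most $Cp_j$. We use setting (a) with $\alpha=1/(2\kappa)$, with $U$ the whole sphere, and with $m=2^{-j(d+1)}p_j$.

Let $Q'$ be a large constant, and call a regular index $j$ \emph{late} if $\Vex(2^j)\ge Q'p_j$. By \eqref{eq:twobounds}, each set $\{j:2^l\le p_j<2^{l+1}\}$ contains at most $CQ'$ regular indices that are not late. These indices therefore contribute at most $CQ'\max_jp_j^\chi$ to $\sum_jp_j^\chi$. By \eqref{eq:vsteer} and \eqref{eq:twobounds}, this is at most $CQ'v^\chi$.

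Now go through any finite set of late indices in one residue class, in increasing order. At index $j$, let $W=B(0,V)$ be the larger of $B(0,\Vex(2^j))$ and the ball produced at the previous step, if there is one. Put
\[
\delta=\big(p_jV^{(d-1)/2}/Q\big)^\chi .
\]
The last condition in \eqref{eq:gaincond} holds. Since $V\ge Q'p_j$, the ratios
\[
\frac\delta V=\Big(\frac{p_j}{QV}\Big)^\chi,\qquad\frac{p_j}\delta=Q^\chi\Big(\frac{p_j}V\Big)^{1-\chi}
\]
are small when $Q'$ is large. This gives the first condition in \eqref{eq:gaincond}, and also \eqref{eq:noise}. Hence $B(0,V+\delta/2)$ is steerable, and
\[
(V+\delta/2)^\chi-V^\chi\ge c\,\delta V^{\chi-1}\ge c\,p_j^\chi .
\]
Summing over the steps and then over the residue classes gives $\sum_{j\text{ late}}p_j^\chi\le Cv^\chi$. By Lemma~\ref{lem:regular} and \eqref{eq:dyadic}, we conclude that $I_\infty\le Cv^\chi$.
\end{proof}

\section{Upper bound on the speed of growth}\label{sec:upper}

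\begin{prop}\label{prop:upper}
If $I_k<\infty$, then $v^{(k)}(u)<\infty$ for all $u$. If $I_\infty<\infty$, then $v^{(\infty)}(u)\le C(d)\,I_\infty^{(d+1)/2}$.
\end{prop}

The proof adds the events back one scale at a time. Fix $K=K(d)\ge2$ with $K\ge5+2d\log(5K)$, and let $\rho_j=K^j\rho_0$. For $j\ge1$, let $\Pi_j$ consist of the events with $r_E\le\rho_j$. The two cases start differently.

\emph{Case $k=\infty$.} Let $\rho_0>0$ be arbitrary, and let $\Pi_0=\emptyset$ and $v_0=0$. A \emph{chain} from a set $A$ to a set $A'$ is a sequence of events with increasing times, such that consecutive terms of the list formed by $A$, their ellipsoids and $A'$ intersect. The empty sequence is allowed. Every lineage yields a chain. Let $f_j(x,t)$ be the probability that $\Pi_j$ contains a chain from $B(0,\rho_j)$ to $B(x,\rho_j)$ during $(0,t]$.

\emph{Case $k<\infty$.} Choose $\rho_0$ so large that
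\begin{equation}\label{eq:rho0}
J_0:=\int_{r_E\le\rho_0}|E|\,\mu(dE)\ge4ke^2\int_{r_E>\rho_0}|E|\,\mu(dE).
\end{equation}
Let $\Pi_0$ consist of the events with $r_E\le\rho_0$, and let $v_0=ke^2J\rho_0$. Let $f_j(x,t)$ be the probability that some lineage of $\Pi_j$ started from $0$ is in $B(x,\rho_j)$ at time $t$.

In both cases, let $p_j$ be $\rho_j^{d+1}$ times the $\mu_k$-measure of the set of shapes that occur in $\Pi_j\setminus\Pi_{j-1}$. Consider the bound
\begin{equation}\label{eq:Uj}
f_j(x,t)\le\exp\Big(5-\frac{|x|-v_jt}{\rho_j}\Big)\qquad\text{for all }x\in\RR^d,\ t\ge0 .
\end{equation}
It holds for $j=0$. This is trivial for $k=\infty$, and it follows from \eqref{eq:manytoone} with $F(s)=e^{s/\rho_0}$ for $k<\infty$.

\begin{lem}\label{lem:step}
There is a constant $C_*$, depending only on $d$ if $k=\infty$, with the following property. If \eqref{eq:Uj} holds for $j$, and $v_{j+1}=v_j+\delta$ with $\delta\ge0$ and
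\[
\delta^{\frac{d+1}2}\ge C_*\,p_{j+1}\,v_{j+1}^{\frac{d-1}2},\qquad\text{and }\delta>0\text{ if }p_{j+1}>0,
\]
then \eqref{eq:Uj} holds for $j+1$.
\end{lem}

\begin{proof}
Write $\rho=\rho_{j+1}$, call the events of $\Pi_{j+1}\setminus\Pi_j$ \emph{large}, and let
\[
g(x,t)=\exp\big(-2(|x|-v_jt-4\rho)_+/\rho\big).
\]

\emph{Between two large events.} A ball of radius at most $2\rho$ can be covered by $(5K)^d$ balls of radius $\rho_j$ centred in it. For $k=\infty$, the probability of a $\Pi_j$-chain from $B(0,\rho)$ to $B(x,2\rho)$ during $(0,t]$ is therefore at most
\[
\min\Big(1,\ (5K)^{2d}\exp\big(5-(|x|-3\rho-v_jt)/\rho_j\big)\Big)\le g(x,t).
\]
For $k<\infty$, the same bound holds for the probability that a $\Pi_j$-lineage from a given point $y\in B(0,\rho)$ is in $B(x,2\rho)$ at time $t$.

For $k<\infty$ and $r_E\le\rho$, we claim that such a lineage is in $x+E$ at time $t$ with probability at most
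\begin{equation}\label{eq:thinkernel}
C\pi_k(E)\,g(x,t)+e^{-J_0t}\one_{\{y\in x+E\}} .
\end{equation}
The second term accounts for the lineage that has not jumped. Any other lineage ends at a parent of an event at some time $s\le t$, and this parent stays uncovered during $(s,t]$. Just before time $s$, the lineage was within distance $2\rho_j$ of this parent, hence in $B(x,2\rho)$. By the Mecke formula, the expected number of such parents in $x+E$ is at most
\[
k\mu(\mathcal E)|E|\int_0^tg(x,s)\,e^{-J_0(t-s)}\,ds\le C|E|\,g(x,t).
\]
Together with the bound $g(x,t)$, this proves \eqref{eq:thinkernel}.

\emph{An exponential weight.} For a unit vector $n$, let $\phi(x,t)=\exp((n\cdot x-v_{j+1}t)/\rho)$. Then $g\phi\le e^4$. The integral of $e^{n\cdot x}$ over the sphere of radius $s$ is at most $C(d)e^s(1+s)^{(d-1)/2}$. Polar coordinates give
\[
\int_{\RR^d}g(x,t)\phi(x,t)\,dx\le C(d)\,\rho^d\,(4+v_jt/\rho)^{\frac{d-1}2}e^{-\delta t/\rho},
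\]
and so, if $\delta>0$,
\begin{equation}\label{eq:mass}
\int_0^\infty\!\!\int_{\RR^d}g\phi\,dx\,dt\le C(d)\,\rho^{d+1}\,v_{j+1}^{\frac{d-1}2}\,\delta^{-\frac{d+1}2}.
\end{equation}

\emph{Summing over the large events.} Cut a chain or lineage of $\Pi_{j+1}$ at its large events. The pieces are chains or lineages of $\Pi_j$ in disjoint time intervals. They are therefore independent of each other and of the large events.

By the Mecke formula, $f_{j+1}(x,t)$ is at most a sum, over the number $l\ge0$ of large events, of an integral over these events. The integrand has one factor for each piece, evaluated at the increment of time and of centre along that piece. The last factor is $g$. The other $l$ factors are $g$ if $k=\infty$. If $k<\infty$, they are given by \eqref{eq:thinkernel} multiplied by $k$, which counts the choice of a parent.

Multiply by $\phi(x,t)$, which factorises over the increments, and bound the last factor by $e^4$. Then integrate out the large events, from the last to the first. By \eqref{eq:mass}, each of them contributes at most
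\[
C\,p_{j+1}\,v_{j+1}^{\frac{d-1}2}\delta^{-\frac{d+1}2}+\one_{\{k<\infty\}}\,\frac{ke^2}{J_0}\int_{r_E>\rho_0}|E|\,\mu(dE),
\]
where the first term is absent if $p_{j+1}=0$. By \eqref{eq:rho0}, this is at most $1/2$ if $C_*=4C$. Hence $f_{j+1}\phi\le2e^4\le e^5$. Choosing $n$ with $n\cdot x=|x|$ gives \eqref{eq:Uj} for $j+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Comparing with the integral that defines $I_k$, we get
\[
\Sigma:=\sum_{j\ge1}(C_*p_j)^\chi\le C\big(I_k+\rho_1^2\,\mu(\mathcal E)^\chi\big)<\infty ,
\]
with $C=C(d)$ if $k=\infty$. Let $V=\max(2v_0,(2\Sigma)^{1/\chi})$, and define $v_{j+1}=v_j+(C_*p_{j+1})^\chi V^{1-\chi}$. Then $v_j\le v_0+\Sigma V^{1-\chi}\le V$ for all $j$. By Lemma~\ref{lem:step}, \eqref{eq:Uj} holds for every $j$.

Fix a large $j$. Summing \eqref{eq:Uj} over a covering by balls of radius $\rho_j$ shows that $\PP(M^{\rho_j}_t>(V+\eps)t)\to0$ for all $\eps>0$. By Proposition~\ref{prop:dual}(iii), the truncated model has speed at most $V$. This means that $\EE M_T^{\rho_j}\le VT$ for all $T$. Proposition~\ref{prop:dual}(ii) then gives $v^{(k)}(u)\le V$. For $k=\infty$ we finally let $\rho_0\to0$.
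\end{proof}

\section{Position of the front}\label{sec:forward}

We now return to the occupied region, and lineages run backwards in time. The difficulty is that the lineages of many different points $(y,t)$ must be controlled at once.

\subsection{Convergence in probability}

If $k<\infty$, fix $a_0\in(0,1]$ such that $k\int_{|E|<a_0}|E|\,\mu(dE)\le J/2$. Call an event \emph{thin} if $|E|<a_0$, and \emph{thick} otherwise. If $k=\infty$, all events are thick.

A \emph{thin run} is a finite sequence of events met in succession by a lineage, all of which are thin except possibly the last. A given point starts on average at most $2^{-(n-1)}$ thin runs of $n$ events, because each thin event has $k$ parents and $k\int_{|E|<a_0}|E|\,d\mu/J\le1/2$.

Let $F(y,t,R)$ be the event that, at some time in $(0,t]$, a thick event whose ellipsoid lies in $B(y,R)$ is filled.

\begin{lem}\label{lem:filled}
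Assume \eqref{M}. For $R\ge1$, we have $\PP(F(y,t,R))\le C\,\PP(M_{t+R/c_1}>u\cdot y)$.
\end{lem}

\begin{proof}
Events inside $B(y,R)$ occur at a finite rate. Let $s$ be the time of the first thick one that is filled. This is a stopping time, so the events after $s$ form a fresh Poisson process. On $\{s\le t\}$, Lemma~\ref{lem:catch} shows that, with conditional probability at least $c$, a lineage from $(y,t+R/c_1)$ is in the ellipsoid of that event when it reaches time $s$. In that case $y\in O_{t+R/c_1}$. We conclude by \eqref{eq:duality}.
\end{proof}

\begin{prop}\label{prop:prob}
Under \eqref{M}, $\tau_x/x\to1/v^{(k)}(u)$ in probability, with $1/\infty=0$.
\end{prop}

\begin{proof}
By \eqref{eq:duality}, $\PP(\tau_x>t)\le\PP(M_t\le x)$. With Proposition~\ref{prop:dual}(iii), this gives the upper bound on $\tau_x$.

Suppose now that $v<\infty$, and let $t=x/(v+\delta)$. Choose $\eps\in(0,1)$ so small that $x/(t+\eps x/c_1)$, which does not depend on $x$, exceeds $v$. By Lemma~\ref{lem:filled} and Proposition~\ref{prop:dual}(iii), $\PP(F(xu,t,\eps x))\to0$.

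If $\tau_x\le t$, some lineage from $xu$, started by time $t$, reaches $H_u$. Every event on this lineage is filled. Unless $F(xu,t,\eps x)$ occurs, the lineage therefore begins with a thin run whose diameters add up to more than $\eps x$.

On average, $Jt$ events cover $xu$ by time $t$. For a typical such event, let $\zeta$ be the largest total diameter of a thin run that starts with it. Bounding $\zeta$ by the sum of the last diameters of all these runs gives $\EE\zeta\le2J^{-1}\int2r_E|E|\,d\mu<\infty$. Hence
\[
\PP(\tau_x\le t)\le\PP(F(xu,t,\eps x))+Jt\,\PP(\zeta>\eps x)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose first that $k=\infty$. At each event, a lineage can take the first parent that achieves at least half of the largest advance possible within the ellipsoid. Thus $M_t\ge Y_t$ for a non-zero increasing compound Poisson process $Y$, with $\EE Y_1\ge\frac12\int|E|h_E(u)\,d\mu$. In particular,
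\begin{equation}\label{eq:Ytail}
\PP(\tau_x>t)\le\PP(Y_t\le x)\le e^{x-ct},
\end{equation}
so that $(\tau_x/x)_{x\ge1}$ is uniformly integrable.

(i) If $I_k<\infty$, then \eqref{M} holds, and $0<v^{(k)}(u)<\infty$ by Proposition~\ref{prop:upper}. The claims follow from Proposition~\ref{prop:prob}, from \eqref{eq:Ytail} and from Proposition~\ref{prop:dual}(i).

(ii) Under \eqref{M}, combine Proposition~\ref{prop:prob} with Proposition~\ref{prop:infinite}, or with Proposition~\ref{prop:lower} if the aspect ratios are bounded.

If \eqref{M} fails, the vectors $u$ with $\int|E|h_E(u)\,d\mu<\infty$ form a proper linear subspace, which is $\{0\}$ if the aspect ratios are bounded. Take $u$ outside this subspace. If $k=\infty$, then $Y_t/t\to\infty$, and \eqref{eq:Ytail} gives $\tau_x/x\to0$ in probability.

If $k<\infty$, use the rule of Lemma~\ref{lem:express} with $n=u$ and no cut-off. It gives $M_t\ge u\cdot N'_t+Y'_t$, where $N'_t$ is symmetric and $Y'$ is an increasing compound Poisson process of infinite mean. Therefore
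\[
\PP(\tau_x\le\eps x)\ge\PP(M_{\eps x}>x)\ge\tfrac12-\PP(Y'_{\eps x}\le x)\longrightarrow\tfrac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Combine Propositions~\ref{prop:lower} and~\ref{prop:upper} with $v^{(k)}(u)\le v^{(\infty)}(u)$.
\end{proof}

\subsection{Almost sure convergence}

Until the last proof of this section, we assume \eqref{eq:ascond}. Then \eqref{M} holds, $v\in(0,\infty)$, and a bounded set meets finitely many events in bounded time. It is enough to prove the sharp front property along the values $R=2^i$, which we call \emph{dyadic}.

Under \eqref{eq:ascond}, the deviation probabilities for a single lineage are too large for a union bound over starting points. We take the union bound over events instead, one scale at a time. Given an integer $j_0\ge0$, the \emph{level} of an event is $\max(j_0,\lceil\log_2r_E\rceil)$.

\begin{lem}\label{lem:chaining}
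For each dyadic $R$, let $Z_R(\ev)\ge0$ be a function of the event $\ev$ and of $\Pi$. Suppose that, for an event of level $j$ added to $\Pi$ at any given place and time,
\begin{equation}\label{eq:tail}
\PP(Z_R(\ev)>s)\le C(1+2^{-j}R)\exp(-c\,2^{-j}s)\qquad\text{for all }s\ge0 .
\end{equation}
Fix $A',\eps>0$. Let $Z_{R,j}$ be the maximum of $Z_R(\ev)$ over the events of level $j$ that meet $B(0,A'R)$ during $[0,R]$, with $\max\emptyset=0$. Then almost surely, $\sum_jZ_{R,j}\le\eps R$ for all large dyadic $R$.
\end{lem}

\begin{proof}
Call such an event of level $j$ \emph{bad} if $Z_R(\ev)+2^j>\eta\sqrt{2^jR}$, where $4\eta^2=\eps$. Let $p_j$ be $2^{j(d+1)}$ times the $\mu$-measure of the shapes of level $j$, so that $\sum_jp_j<\infty$. With $y=2^{-j}R$, the Mecke formula bounds the expected number of bad events of level $j$ by
\[
C\,p_j\,y(1+y)^{d+1}e^{-c\eta\sqrt y}.
\]
The sum over dyadic $R$ is at most $Cp_j$. So almost surely there is no bad event when $R$ is large. In that case only levels with $2^j\le\eta^2R$ occur, and
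\[
\sum_jZ_{R,j}\le\sum_{j:\,2^j\le\eta^2R}\eta\sqrt{2^jR}\le4\eta^2R .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:empty}
Let $A,\delta>0$. Almost surely, for all large dyadic $R$, we have $y\notin O_t$ whenever $t\le R$, $|y|\le AR$ and $u\cdot y\ge vt+\delta R$.
\end{prop}

\begin{proof}
Choose $\eps<\delta/4$ with $2v\eps/c_1\le\delta/4$, and take $j_0=0$. For an event $\ev$ of level $j$, let $Z_R(\ev)$ be $2^{j+1}$ times the largest number of events in a thin run that starts with $\ev$. This number has a geometric tail, so \eqref{eq:tail} holds. Apply Lemma~\ref{lem:chaining} with $A'=A+2\eps$.

We claim that for large $R$, every thin run in $[0,R]$ of a lineage started in $B(0,(A+\eps)R)$ has total diameter at most $\eps R$. If not, stop the run when its total diameter first exceeds $\eps R$. All its events then meet $B(0,A'R)$. Its events of level $j$ have total diameter at most $Z_R(\ev)$, where $\ev$ is the first of them. So the total is at most $\sum_jZ_{R,j}\le\eps R$, a contradiction.

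After division by $R$, the set of points $(y,t)$ in the statement is covered by finitely many sets $B(y_0,\eps)\times[0,t_0]$, with $|y_0|\le A$, $t_0\in[0,1]$ and $u\cdot y_0\ge vt_0+\delta/2$. Suppose that a point of $B(Ry_0,\eps R)$ is occupied at some time $t\le t_0R$. One of its lineages reaches $H_u$, which is disjoint from $B(Ry_0,2\eps R)$. By the claim, this lineage meets a thick event inside that ball, and this event is filled. So $F(Ry_0,t_0R,2\eps R)$ occurs.

With $s=t_0+2\eps/c_1$, Lemma~\ref{lem:filled} bounds the probability of this event by
\[
C\,\PP\big(M_{sR}>(vs+\delta/4)R\big).
\]
This is summable over dyadic $R$ by Proposition~\ref{prop:dual}(iv), and the Borel--Cantelli lemma concludes.
\end{proof}

\begin{prop}\label{prop:occupied}
Let $A,\delta>0$. Almost surely, for all large dyadic $R$, we have $y\in O_t$ whenever $0\le t\le R$, $|y|\le AR$ and $u\cdot y\le vt-\delta R$.
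\end{prop}

\begin{proof}
By Proposition~\ref{prop:dual}(i) and monotonicity in $k$, we may assume that $k<\infty$. Choose $v'\in(0,v)$ and $\eps>0$ with $v-v'+(v'+1)\eps<\delta$. By Proposition~\ref{prop:dual}(ii), there are $T$, $\delta_0>0$ and $j_0\ge0$ such that $\EE M_T^{2^j}\ge v'T+\delta_0$ for all $j\ge j_0$.

\emph{Greedy lineages.} Let $j\ge j_0$ and $\rho=2^j$, and delete the events with $r_E>\rho$. From a given starting point, let $\gamma^j$ be the concatenation of the lineages that advance most in the direction $-u$ over successive intervals of length $T$. Let $G$ be the largest length of a lineage over one such interval. At $\lambda=1/\rho$, the function $kT\int_{r_E\le\rho}(e^{2\lambda r_E}-1)|E|\,d\mu$ and its first derivative in $\lambda$ are bounded, by \eqref{M}, and its second derivative is at most $C\rho$. So \eqref{eq:manytoone} gives, uniformly in $j$,
\begin{equation}\label{eq:G}
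\EE G\le C,\qquad\EE\big[G^2e^{G/\rho}\big]\le C\rho .
\end{equation}
Fix $C_2$ with $\EE G\le C_2T-\delta_0$ for all $j$. Let $Z$ be the smallest number such that, for all elapsed times $s\le R$,
\begin{equation}\label{eq:Z}
-u\cdot(\gamma^j_s-\gamma^j_0)\ge v's-Z,\qquad|\gamma^j_s-\gamma^j_0|\le C_2s+Z .
\end{equation}

We check that $Z$ satisfies \eqref{eq:tail}. Let $\Delta$ be either $G-C_2T$, or $v'T$ minus the advance over one interval. Then $\EE\Delta\le-\delta_0$ and $|\Delta|\le G+C$. For $\lambda=c/\rho$ with $c$ small, \eqref{eq:G} gives
\[
\EE e^{\lambda\Delta}\le1-\lambda\delta_0+C\lambda^2\rho\le1 .
\]
By the maximal inequality, the partial sums of the i.i.d.\ copies of $\Delta$ ever exceed $s/2$ with probability at most $e^{-\lambda s/2}$. Within an interval, the additional error in \eqref{eq:Z} is at most $G+v'T$. For $s\ge C\rho$, \eqref{eq:G} gives $\PP(G+v'T>s/2)\le C\rho^{-1}e^{-s/(4\rho)}$, and there are at most $1+R/T$ intervals. This proves \eqref{eq:tail} for $s\ge C\rho$, and for smaller $s$ it is enough to increase the constant.

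\emph{Following the record events.} For an event $\ev$ of level $j$, start $\gamma^j$ from its first parent, and put $Z_R(\ev)=2^{j+1}+Z$. Apply Lemma~\ref{lem:chaining} with $A'=A+C_2+\eps$.

Almost surely, for large dyadic $R$, every point of $B(0,AR)$ is also covered in every subinterval of $[0,R]$ of length $\eps R$. Indeed, a sufficiently small cube is entirely covered by a single event at a positive rate, so this fails with probability at most $CR^de^{-cR}$.

Take $(y,t)$ as in the statement, and build a lineage back to time $0$ as follows. Wait at $y$ until an event $\ev_1$ covers it, which takes time at most $\eps R$. If $\ev_1$ has level $j_1$, follow $\gamma^{j_1}$ from its first parent. This is a lineage of the full process until it is covered by an event $\ev_2$ of level $j_2>j_1$. Then follow $\gamma^{j_2}$ from the first parent of $\ev_2$, and so on.

The levels are distinct. By induction, the second bound in \eqref{eq:Z} and Lemma~\ref{lem:chaining} show that every $\ev_l$ meets $B(0,A'R)$ and that $\sum_lZ_R(\ev_l)\le\eps R$. In particular there are finitely many $\ev_l$. By the first bound in \eqref{eq:Z}, the lineage advances in the direction $-u$ by at least $v'(t-\eps R)-\eps R$. Its final position $y'$ therefore satisfies
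\[
u\cdot y'\le(v-v')t-\delta R+(v'+1)\eps R<0 .
\]
Hence $y\in O_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
Under \eqref{eq:ascond}, Propositions~\ref{prop:empty} and~\ref{prop:occupied} give a sharp front of speed $v=v^{(k)}(u)$. Any sharp front of speed $v$ gives the two limits in the theorem. Indeed, taking $R=x/v$ shows that $\liminf\tau_x/x\ge1/v$. Taking $R=t$ for each $t\ge(1+\eps)x/v$ shows that $\limsup\sigma_x/x\le1/v$. Finally $\tau_x\le\sigma_x$.

Conversely, suppose that there is a sharp front in every direction. Then $\tau_x/x$ has a positive limit in every direction, so $I_k<\infty$ by Theorem~\ref{thm:criterion}(ii).

Assume that $\int r_E^{d+1}\,d\mu=\infty$. There is a coordinate direction $u$ for which this integral, restricted to $\{h_E(u)\ge r_E/\sqrt d\}$, is still infinite. Let $v$ be the speed in this direction, and consider the events $(t,z,E)$ with
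\[
t>0,\qquad|z|\le t,\qquad h_E(u)\ge\max\big(r_E/\sqrt d,\ (v+2)t\big).
\]
Their expected number is infinite, so they occur at arbitrarily large times. Each of them covers two points $z\pm y$ with $u\cdot y=(v+2)t$ and $|y|\le\sqrt d\,(v+2)t$. At time $t$, these two points are both occupied or both empty. Their coordinates along $u$ are at least $(v+1)t$ and at most $-(v+1)t$ respectively, which contradicts the sharp front property with $R=t$.
\end{proof}

\appendix
\section{Two examples with thin ellipses}\label{app}

Both examples are in the plane, where $\chi=2/3$.

\emph{Linear growth for finite $k$ only.} Take ellipses with semi-axes $r\ge1$ and $r^{-3}$, oriented uniformly at random, with $\mu(r>s)=s^{-2}$ for $s\ge1$. Then $I_\infty=\infty$. Since $|E|=\pi r^{-2}$, we have $\mu_k(r>s)\le Cs^{-4}$ for finite $k$, and so $I_k<\infty$. By Theorem~\ref{thm:criterion} and rotation invariance, in every direction growth is linear for each finite $k$ and superlinear for $k=\infty$. As $\int r^3\,d\mu=\infty$, the example also shows that convergence in probability can hold without a sharp front.

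\emph{An exceptional direction.} Take ellipses with horizontal semi-axis $1$ and vertical semi-axis $b\ge1$, with $\mu(b>s)=s^{-3}$ for $s\ge1$. Then \eqref{M} holds, and $I_k=\infty$ for all $k$. Two such ellipses can meet only if the difference of their centres lies in a rectangle of area $8(b+b')\le16bb'$. The expected number of chains of $n$ events from $0$ during $(0,t]$ is therefore at most
\[
\frac1{n!}\Big(16\,t\int b^2\,d\mu\Big)^n .
\]
So the longest chain has $O(t)$ events with probability tending to $1$. Each event moves a lineage horizontally by at most $2$, so $v^{(k)}((1,0))<\infty$. By Propositions~\ref{prop:prob} and~\ref{prop:infinite}, growth is linear in the two horizontal directions and superlinear in all the others.

\begin{thebibliography}{99}

\bibitem{BEV} N.~H. Barton, A.~M. Etheridge and A. V\'eber. A new model for evolution in a spatial continuum. \emph{Electron. J. Probab.} 15:162--216, 2010.

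\bibitem{BSV} J. Baslingker, D. Spivak and B. Vir\'ag. Sharp integral condition for linear growth of greedy lattice animals. arXiv:2611.24341, 2026.

\bibitem{BG} M. Bramson and D. Griffeath. On the Williams--Bjerknes tumour growth model. I, \emph{Ann. Probab.} 9:173--185, 1981; II, \emph{Math. Proc. Cambridge Philos. Soc.} 88:339--357, 1980.

\bibitem{D} M. Deijfen. Asymptotic shape in a continuum growth model. \emph{Adv. in Appl. Probab.} 35:303--318, 2003.

\bibitem{GGN} S. Ganguly, V. Ginsburg and K. Nam. Last passage percolation in hierarchical environments. arXiv:2411.08018, 2024.

\bibitem{GM} J.-B. Gou\'er\'e and R. Marchand. Continuous first-passage percolation and continuous greedy paths model: linear growth. \emph{Ann. Appl. Probab.} 18:2300--2319, 2008.

\bibitem{IL} J.~L. Igelbrink and A. Louvet. Effect of stochasticity on the growth of the $\infty$-parent SLFV process. arXiv:2507.22484, 2025.

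\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{Lig} T.~M. Liggett. An improved subadditive ergodic theorem. \emph{Ann. Probab.} 13:1279--1285, 1985.

\bibitem{L} A. Louvet. Stochastic measure-valued models for populations expanding in a continuum. arXiv:2103.02902, 2021.

\bibitem{LR} A. Louvet and M.~I. Roberts. Asymptotics for the growth of the infinite-parent Spatial Lambda-Fleming-Viot model. arXiv:2402.00601, 2024.

\bibitem{LV} A. Louvet and A. V\'eber. Measure-valued growth processes in continuous space and growth properties starting from an infinite interface. arXiv:2205.03937, 2022.

\end{thebibliography}

\end{document}
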